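\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\hx}{\hat x}
\newcommand{\vt}{\vartheta}

\begin{document}

\title{\large\bf Completeness of the algebraic classification\\ of domain walls and $p$-brane distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The domain walls in the $SL(N,\R)/SO(N)$ sector of gauged supergravity lift to
ellipsoidal distributions of branes, which Bakas and Sfetsos classified by the
curves $y^4=\prod_i(x-b_i)$. We prove that their list cannot be enlarged by
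changing the lower dimensional theory. If a domain wall of any consistent
truncation with finitely many scalars lifts to the field theory limit of a
bounded distribution of M2-, M5-, NS1-, NS5- or D$p$-branes, $1\le p\le6$, then
the distribution is one of the ellipsoidal ones. No supersymmetry of the
truncation, isometry, coset structure or form of the potential is assumed.
In particular, all multipole moments are fixed by the quadrupole. Among
asymptotically flat solutions only the single stack is a domain wall. An example
with D7-branes shows that the result fails in two transverse dimensions.
\end{abstract}

\section{Brane solutions and consistent truncations}

Parallel $p$-branes in $d=10$ or $11$ dimensions are described by a harmonic
function $H$ on the transverse space $\R^N$, where $d=p+1+N$. In the Einstein frame,
\begin{equation}
ds^2=H^{-\frac{N-2}{d-2}}\,\eta_{\mu\nu}dx^\mu dx^\nu+H^{\frac{p+1}{d-2}}\,dy_idy_i\ ,
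\qquad e^{\Phi}=H^{a/2}\ ,\qquad \mathcal G=\star_N\,dH\ .
\label{brane}
\end{equation}
Here $\mathcal G$ is the $(N-1)$-form under which the branes are magnetically
charged. It enters the Lagrangian as
$R-\frac12(\partial\Phi)^2-\frac12e^{-a\Phi}|\mathcal G|^2$, with
\begin{equation}
a^2=4-\frac{2(p+1)(N-2)}{d-2}\ .
\label{coupling}
\end{equation}
For M-branes there is no dilaton, and for D3-branes the Hodge dual of $\mathcal G$
is to be added. Until the last section we consider M2-, M5-, NS1-, NS5- and
D$p$-branes with $1\le p\le6$, so that $N\ge3$. The branes lie in a bounded
region, outside of which $H$ is harmonic and positive.

Such an $H$ has infinitely many independent multipole moments. A finite
dimensional family is given, for real $b_i$ and $Q>0$, by
\begin{equation}
H^{-1}=\frac{f^{1/2}}{Q}\sum_{i=1}^N\frac{y_i^2}{(F-b_i)^2}\ ,\qquad
\sum_{i=1}^N\frac{y_i^2}{F-b_i}=1\ ,\qquad f=\prod_{i=1}^N(F-b_i)\ ,
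\label{ell}
\end{equation}
where $F$ is the largest root of the middle equation. These solutions are lifts of
domain walls in $D=p+2$ dimensions,
\begin{equation}
ds_D^2=e^{2A(z)}\left(dz^2+\eta_{\mu\nu}dx^\mu dx^\nu\right),\qquad \phi^I=\phi^I(z)\ ,
\label{wall}
\end{equation}
with vanishing gauge fields and with $(dF/dz)^4\propto f$. The corresponding curves
and symmetry groups were listed in \cite{BS} for all the branes above. That list
starts from one particular theory, with scalars in $SL(N,\R)/SO(N)$. We ask
whether other theories can produce other distributions.

To make the question precise, let $\Sigma$ be a closed connected manifold of
dimension $N-1$ with coordinates $\vt^\alpha$. Decompose the $d$-dimensional fields
as in a toroidal reduction to $D$ dimensions, but keep their dependence on $\vt$.
One obtains an Einstein frame metric $\hat g_{\mu\nu}$, gauge fields of various
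ranks, and scalars $\cM$. As usual, $(D-2)$-forms are traded for scalars, so that
$\cM$ takes values in the symmetric space $\cS$ of ungauged maximal supergravity.
The field equations in these variables are those of exceptional field theory
\cite{ExFT}. Suppose that the gauge fields vanish and that $\hat g$ is conformal to
a $\vt$-independent metric. Then the traceless Einstein equation and the scalar
equation read
\begin{equation}
\left[R_{\mu\nu}(\hat g)-\langle\partial_\mu\cM,\partial_\nu\cM\rangle\right]_{\rm traceless}=0\ ,
\qquad \hat g^{\mu\nu}\mathcal D_\mu\partial_\nu\cM=\mathcal R\ .
\label{high}
\end{equation}
Here $\langle\ ,\ \rangle$ is the metric of $\cS$, and $\mathcal D$ contains the
Levi-Civita connections of $\cS$ and $\hat g$. The terms displayed are those of the
toroidal reduction. The source $\mathcal R$ contains only $\vt$-derivatives, and we
shall not need its form.

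By a {\em truncation} we mean a $D$-dimensional theory
\begin{equation}
S=\int d^Dx\sqrt{-g}\left(R-G_{IJ}(\phi)\,\partial_\mu\phi^I\partial^\mu\phi^J-V(\phi)\right)
+\hbox{terms with gauge fields}\ ,
\label{low}
\end{equation}
whose scalars parametrize a finite dimensional Riemannian manifold $(\cT,G)$,
together with an ansatz that for vanishing gauge fields has the form
\begin{equation}
\hat g_{\mu\nu}=e^{2\sigma(\phi,\vt)}g_{\mu\nu}(x)\ ,\qquad \cM=\cM(\phi,\vt)\ .
\label{ansatz}
\end{equation}
The functions $G_{IJ}$, $V$, $\sigma$ and $\cM$ are arbitrary. We call the truncation
{\em consistent} if, with the gauge fields set to zero, the equations \eqref{high}
hold at a point $x$, for all $\vt$, whenever the Einstein and scalar equations of
\eqref{low} hold at $x$. This is part of the usual requirement that the
$\vt$-dependence factor out of the field equations. The equations of the gauge fields
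will not be used. Finally, a wall \eqref{wall} {\em lifts} to \eqref{brane} if the
ansatz reproduces \eqref{brane} under a diffeomorphism $(z,\vt)\mapsto y$ from the
product of an interval with $\Sigma$ onto the complement of a compact set in $\R^N$.

We shall prove the following.

\medskip\noindent
{\em Suppose that a domain wall of a consistent truncation lifts to \eqref{brane}.
Then, after a rotation and a translation of $\R^N$, either $H$ is given by
\eqref{ell}, or $H=H_\infty+Q/|y|^{N-2}$ with $H_\infty>0$.}

\medskip
The solutions \eqref{ell} were found in \cite{early,curves}, and their embedding in
consistent sphere reductions was established for all $p$ in \cite{CLP}. The walls of
the $CSO$ gaugings were studied in \cite{BNR}. These works fix the lower dimensional
theory at the outset. The modern constructions of truncations, based on generalized
parallelizations and $G$-structures \cite{GS}, are of the form \eqref{ansatz}. They
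give sufficient conditions for consistency, and we do not assume them. The closest
earlier uniqueness result that we know is that of Chervonyi and Lunin \cite{CL}, who
constrain $H$ by the different requirement that the geodesic equation be separable.

\section{Geometry of the scalar manifold}
\label{sec:geo}

At a given point $x$ we may prescribe $\phi^I$, $\partial_\mu\phi^I$ and the traceless
part of $\nabla_\mu\partial_\nu\phi^I$ at will. The equations of \eqref{low} are then
solved at $x$ by a choice of $\Box\phi^I$ and of the Ricci tensor. The first equation
in \eqref{high} becomes
\begin{equation}
\Big[\big(G_{IJ}-\langle\partial_I\cM,\partial_J\cM\rangle\big)\partial_\mu\phi^I\partial_\nu\phi^J
-p\,\big(\nabla_\mu\partial_\nu\sigma-\partial_\mu\sigma\,\partial_\nu\sigma\big)\Big]_{\rm traceless}=0\ .
\end{equation}
The coefficient of $\nabla_\mu\partial_\nu\phi^I$ must vanish, so $\sigma=\sigma(\vt)$.
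Taking $\partial_\mu\phi^I=X^Ik_\mu$, with $X$ and $k$ arbitrary, we then find
$G_{IJ}=\langle\partial_I\cM,\partial_J\cM\rangle$. Thus, for every $\vt$, the map
\begin{equation}
\iota_\vt:\ \cT\to\cS\ ,\qquad \phi\mapsto\cM(\phi,\vt)\ ,
\end{equation}
is an isometric immersion. Let ${\rm II}$ be its second fundamental form. With the same
choice of $\partial_\mu\phi^I$, the second equation in \eqref{high} is
\begin{equation}
\tfrac12\,G^{IJ}\partial_JV\,\partial_I\cM+k^2\,{\rm II}(X,X)=e^{2\sigma}\mathcal R\ .
\end{equation}
Only the second term depends on $k$, and therefore ${\rm II}=0$.

Hence each $\iota_\vt$ is totally geodesic. This is the familiar condition for
truncating a sigma model (see, e.g., \cite{ADF}), imposed here at every point of
$\Sigma$. We shall use two standard consequences: the differential of $\iota_\vt$
commutes with parallel transport, and it carries the curvature tensor of $\cT$ into
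that of $\cS$.

\section{The radial flow}
\label{sec:flow}

Let $h_{\alpha\beta}$ be the internal metric, so that
$ds^2=(\det h)^{-1/p}\hat g_{\mu\nu}dx^\mu dx^\nu+h_{\alpha\beta}d\vt^\alpha d\vt^\beta$
with $\mu,\nu$ running over $D$ values. Write $h=H^{(p+1)/(d-2)}\gamma$. Comparing with
\eqref{brane} and using $d-2=p+N-1$, we obtain
\begin{equation}
dy_idy_i=H^{-1}dz^2+\gamma_{\alpha\beta}\,d\vt^\alpha d\vt^\beta\ ,\qquad
H\det\gamma=e^{2p(\sigma(\vt)+A(z))}\ .
\label{flat}
\end{equation}
The flat Laplacian of a function $u(z)$ is thus proportional to
$\partial_z(e^{pA}\partial_zu)$. Hence
\begin{equation}
u=\int e^{-pA}dz\quad\hbox{is harmonic}\ ,\qquad H=e^{2pA}|\nabla u|^2\ .
\label{uH}
\end{equation}
In particular, $H/|\nabla u|^2$ is a function of $u$.

For $N\ge3$, a harmonic function that is bounded on one side near infinity has a finite
limit there. If the limit is zero, its Kelvin transform extends harmonically to the
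origin \cite[Chapter 4]{ABR}. This applies to $H$, and also to $u$, which is monotonic
in $z$. Put $w=y/|y|^2$. After an affine redefinition of $u$ and a translation of $y$
that removes its dipole, we have
\begin{equation}
\rho\equiv u^{-\frac1{N-2}}=\frac{v(w)}{|w|}\ ,\qquad v=1+O(|w|^2)\ ,
\end{equation}
where $v$ is analytic and $v^{2-N}$ is harmonic near $w=0$. The lowest nonconstant term
in the Taylor series of $v$ is therefore a harmonic polynomial. With $\partial$ denoting
the gradient in $w$,
\begin{equation}
H=\Gamma(\rho)\,|\nabla\rho|^2\ ,\qquad
|\nabla\rho|^2=v^2-2v\,w\cdot\partial v+|w|^2|\partial v|^2\ ,
\label{Gam}
\end{equation}
for some function $\Gamma$.

Suppose first that $H\to H_\infty>0$. Restricting \eqref{Gam} to a ray shows that
$\Gamma$ is analytic in $1/\rho$ and tends to $H_\infty$. If $v$ had a lowest
nonconstant term $v_l$, of degree $l\ge2$, we would get
\begin{equation}
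H=\Gamma(|y|)-2(l-1)H_\infty\,v_l(w)+O(|y|^{-l-1})\ .
\end{equation}
But the degree $l$ spherical harmonic component of $H$ decays as $|y|^{2-N-l}$, which is
faster than $|y|^{-l}$. So $v=1$ and $H$ is spherically symmetric. This is the second
alternative in our statement.

From now on $H\to0$. Then $H=|w|^{N-2}K(w)$, with $K$ harmonic and $K(0)=Q>0$, and
\begin{equation}
\hat\Gamma\equiv\rho^{N-2}\,\Gamma=\frac{K\,v^{N-2}}{|\nabla\rho|^2}
\label{hatG}
\end{equation}
is analytic in $w$. On a line $w=te$ with $|e|=1$, the quantity $t/v(te)$ is an analytic
coordinate whose absolute value is $1/\rho$. Thus $\hat\Gamma$ is even in this
coordinate, i.e.\ analytic in $\rho^{-2}$. Its $\rho^{-2}$ term vanishes, because the
quadratic part of the right side of \eqref{hatG} is the harmonic polynomial
$K_2+NQv_2$, which cannot be a nonzero multiple of $|w|^2$. We may therefore define
functions $F$ and $f$ of $\rho$ by
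\begin{equation}
\frac{dF}{d\rho}=\frac{2\rho\,\hat\Gamma}{Q}\ ,\qquad F=\rho^2+O(\rho^{-2})\ ,\qquad
f^{1/2}=\frac{\rho^N\hat\Gamma}{Q}\ .
\end{equation}
No logarithm appears in $F$, so $F=\Lambda(w)/|w|^2$ with $\Lambda=1+O(|w|^2)$ analytic.
Also $f/F^N\to1$ at infinity. At this stage $f(F)$ is an unknown function.

Since $du/dF\propto f^{-1/2}$, equations \eqref{uH} and \eqref{Gam} become
\begin{equation}
\nabla^2F=\kappa\,|\nabla F|^2\ ,\qquad \kappa\equiv\frac{f'}{2f}\ ,\qquad
H=\frac{Q\,|\nabla F|^2}{4f^{1/2}}\ ,\qquad e^{pA}\propto f^{1/4}\ .
\label{Feq}
\end{equation}
A prime denotes the derivative with respect to $F$ at fixed $\vt$. To impose
$\nabla^2H=0$, put $q=|\nabla F|^2$. The first equation in \eqref{Feq} gives
\begin{align}
\nabla^2q&=2\,\partial_i\partial_jF\,\partial_i\partial_jF+2\kappa'q^2+2\kappa\,\nabla F\cdot\nabla q\ ,
\nonumber\\
\nabla f^{-1/2}&=-\kappa f^{-1/2}\nabla F\ ,\qquad \nabla^2f^{-1/2}=-\kappa'f^{-1/2}q\ ,
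\end{align}
where $\partial_i=\partial/\partial y_i$. Hence $qf^{-1/2}$ is harmonic precisely when
\begin{equation}
2\,\partial_i\partial_jF\,\partial_i\partial_jF+\kappa'\,|\nabla F|^4=0\ .
\label{boch}
\end{equation}

These equations simplify under a transformation of Legendre type. Define
\begin{equation}
n=\frac{2\nabla F}{|\nabla F|^2}\ ,\qquad \Psi=\tfrac12F|n|^2-y\cdot n+\tfrac12\ ,
\label{leg}
\end{equation}
so that $H=Q/(f^{1/2}|n|^2)$. In terms of $\Lambda_1=\Lambda-w\cdot\partial\Lambda$ and
$\Lambda_2=4\Lambda\Lambda_1+|w|^2|\partial\Lambda|^2$, one finds
\begin{equation}
n=\frac{4\Lambda_1w+2|w|^2\partial\Lambda}{\Lambda_2}\ ,\qquad
F|n|^2=\frac{4\Lambda}{\Lambda_2}\ ,\qquad \Psi=\frac12-\frac{2\Lambda_1}{\Lambda_2}\ .
\label{analytic}
\end{equation}
Thus $n=w+O(|w|^3)$ is an analytic coordinate near $w=0$, and $\Psi(n)=O(|n|^2)$ is
analytic. Since $n\cdot dy=\frac12|n|^2dF$, we have $d\Psi=(Fn-y)\cdot dn$, that is,
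\begin{equation}
y=Fn-\frac{\partial\Psi}{\partial n}\ .
\label{yn}
\end{equation}
Introduce the symmetric matrices
\begin{equation}
B_{ij}=\frac{\partial^2\Psi}{\partial n_i\partial n_j}\ ,\qquad M=(F-B)^{-1}\ ,\qquad
\Pi=1-\frac{2\,nn^T}{|n|^2}\ .
\end{equation}
The matrix $M$ is positive definite for large $F$, and $\Pi$ is a reflection.
Differentiating \eqref{yn} gives $dn=M\Pi\,dy$. Since $\nabla F=2n/|n|^2$, the Hessian of
$F$ is $\frac12|\nabla F|^2\,\Pi M\Pi$. Equations \eqref{Feq} and \eqref{boch} then say that
\begin{equation}
\tr M=2\kappa\ ,\qquad \tr M^2=-2\kappa'\ .
\label{traces}
\end{equation}

If $\Psi$ is not quadratic, write
\begin{equation}
\Psi=\tfrac12\,n\cdot B_0n+\Psi_l(n)+O(|n|^{l+1})\ ,\qquad \Psi_l\neq0\ ,\quad l\ge3\ ,
\label{Psil}
\end{equation}
with $\Psi_l$ homogeneous of degree $l$. Using $dM=-M^2dF+M\,dB\,M$ in the differential of
the first equation in \eqref{traces}, and then the second equation, we get
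$\tr(M^2dB)=0$. As $F^2M^2=1+O(|n|^2)$, the lowest order of this identity says that the
Laplacian of $\Psi_l$ is constant. Since $l\ge3$, {\em $\Psi_l$ is harmonic}. Our aim is to
exclude \eqref{Psil}.

By \eqref{flat}, the curves of constant $\vt$ are orthogonal to the level sets of $F$, so
\begin{equation}
y'=\tfrac12n\ ,\qquad n'=-\tfrac12Mn\ .
\label{flow}
\end{equation}
With $s=F^{-1/2}$ and $n=s\omega$, the second equation becomes
\begin{equation}
\frac{d\omega}{ds}=sB\,(1-s^2B)^{-1}\omega\ ,\qquad B=B(s\omega)\ ,
\label{omega}
\end{equation}
which is analytic at $s=0$. By \eqref{analytic}, $|\omega|^2=F|n|^2\to1$ at infinity.
The flow lines are therefore labelled by the unit vectors $\hx=\omega|_{s=0}$, and this
identifies $\Sigma$ with $S^{N-1}$. The Taylor coefficients of $\omega$ in $s$ are
polynomials in $\hx$, by recursion from \eqref{omega}. Hence
\begin{equation}
FM=\sum_{k\ge0}s^kP_k(\hx)=(1-s^2B_0)^{-1}+s^l\,S(\hx)+O(s^{l+1})\ ,\qquad
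S_{ij}\equiv\frac{\partial^2\Psi_l}{\partial n_i\partial n_j}\ ,
\label{Pk}
\end{equation}
where the $P_k$ are polynomial matrices and the series converges for small $s$.

Finally, define a matrix $\cV(F,\hx)$ by
\begin{equation}
\cV'=\tfrac12M\cV\ ,\qquad s\cV\to1\quad\hbox{as}\quad s\to0\ .
\label{Vdef}
\end{equation}
Let $\xi$ be a tangent vector to the sphere at $\hx$, and let $\partial_\xi$ be the
corresponding derivative at fixed $F$. Equation \eqref{yn} gives
$\partial_\xi n=M\partial_\xi y$ and $s\,\partial_\xi y\to\xi$. Together with \eqref{flow},
this implies
\begin{equation}
\partial_\xi y=\cV\xi\ ,\qquad n=\cV^{-T}\hx\ ,\qquad \partial_\xi n=M\cV\xi\ .
\label{fund}
\end{equation}

\section{The Lie algebra of a domain wall}
\label{sec:lie}

We now relate $M$ to the velocity of the scalar fields. The scalars that vary along the
wall are $h_{\alpha\beta}$, $\Phi$ and the internal components of the potential of
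$\mathcal G$. We write the latter as the contraction of
$d\vt^1\wedge\dots\wedge d\vt^{N-1}$ with a vector $c^\alpha$. These fields form a
consistent subsector of the toroidal reduction, with a well known $SL(N,\R)$ symmetry
\cite{CLP2,GS}. With $L=\log\det h$, their kinetic terms are
\begin{align}
\langle\partial\cM,\partial\cM\rangle
&=\tfrac14\tr(h^{-1}\partial h)^2+\frac{(\partial L)^2}{4p}+\tfrac12(\partial\Phi)^2
+\tfrac12e^{-a\Phi-L}h_{\alpha\beta}\,\partial c^\alpha\partial c^\beta
\nonumber\\
&=\tfrac14\tr(\cK^{-1}\partial\cK)^2+(\partial\chi)^2\ ,\qquad
\chi=\frac{4aL-p(N-2)\Phi}{4\sqrt{Np}}\ .
\label{kin}
\end{align}
Here $\cK$ is the unimodular $N\times N$ matrix proportional to the quadratic form
\begin{equation}
h_{\alpha\beta}(d\vt^\alpha+c^\alpha dt)(d\vt^\beta+c^\beta dt)+e^{a\Phi+L}dt^2\ ,
\label{form}
\end{equation}
with $t$ an auxiliary variable. The second line of \eqref{kin} follows from
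$p=9-N$, $a^2=(N-6)^2/4$ in ten dimensions, and from $1/p+4/N=1$ in eleven, where
$\chi=0$. So, at each $\vt$, the wall is a curve in a totally geodesic submanifold
$\R\times SL(N,\R)/SO(N)$ of $\cS$, the first factor being absent for $d=11$.

On the solution \eqref{brane}, relation \eqref{coupling} shows that \eqref{form} is
proportional to
\begin{equation}
\gamma_{\alpha\beta}(d\vt^\alpha+c^\alpha dt)(d\vt^\beta+c^\beta dt)+\frac{\mu^2}{|n|^2}dt^2\ ,
\qquad \mu\equiv|n|\,H\sqrt{\det\gamma}\ .
\label{form2}
\end{equation}
By \eqref{flat} and \eqref{Feq}, $\mu$ is independent of $F$. The flat metric is
$\frac14|n|^2dF^2+\gamma$, and $H\propto|n|^{-2}$ at fixed $F$. The components of
$\mathcal G=\star_NdH$ with one leg along $dF$ therefore give
\begin{equation}
(c^\alpha)'=\pm\tfrac12|n|\sqrt{\det\gamma}\;\gamma^{\alpha\beta}\partial_\beta H
=\mp\,\mu\,\gamma^{\alpha\beta}\partial_\beta\log|n|\ ,
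\label{cprime}
\end{equation}
where the sign depends on the orientation.

On the other hand, $n\cdot\cV\hx=1$ by \eqref{fund}, so we can write
$\cV\hx=\tilde c^\alpha\partial_\alpha y+n/|n|^2$. Differentiating this with respect to $F$
and taking the inner product with $\partial_\beta y$, we find
\begin{equation}
\gamma_{\beta\alpha}(\tilde c^\alpha)'=\frac{\partial_\beta y\cdot Mn}{|n|^2}=\partial_\beta\log|n|\ .
\end{equation}
The squared length of $\cV(\partial_\alpha\hx\,d\vt^\alpha+\hx\,dt)$ is \eqref{form2} with
$c$ replaced by $\tilde c$ and $\mu$ by 1. Comparison with \eqref{cprime} shows that, after
an $F$-independent change of basis,
\begin{equation}
\cK\propto\cV^T\cV\ .
\end{equation}
Identify tangent vectors to $SL(N,\R)/SO(N)$ with traceless symmetric matrices $X$ through
$\delta\cK\propto\cV^TX\cV$. Since $\cV'\cV^{-1}$ is symmetric, this frame is parallel along
the curve. In it the velocity is the traceless part of $M$, and the curvature tensor
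$R(X_1,X_2)X_3$ is a constant multiple of $[[X_1,X_2],X_3]$.

We can now use section \ref{sec:geo}. Fix a point $\phi_0$ on the wall, and let
$m(F)\in T_{\phi_0}\cT$ be the velocity $\phi'$, parallel transported along the wall to
$\phi_0$. For each $\hx$, compose the differential of $\iota_\vt$ with the orthogonal
projection to $SL(N,\R)/SO(N)$. This gives a linear map $j_{\hx}$ from $T_{\phi_0}\cT$ to
traceless symmetric matrices, and $j_{\hx}\,m(F)$ is the traceless part of $M(F,\hx)$.
Since $\iota_\vt$ preserves the curvature tensor, every nested commutator of odd length
$r\ge3$ can be written as
\begin{equation}
[\,\cdots[[M(F_1,\hx),M(F_2,\hx)],M(F_3,\hx)],\dots,M(F_r,\hx)]=j_{\hx}X\ .
\end{equation}
Here $X$ is built from $m(F_1),\dots,m(F_r)$ and the curvature of $\cT$, and so does not
depend on $\hx$. As functions on the sphere, these commutators therefore span a space of
dimension at most $\dim\cT$. Those of even length are commutators of two of odd length,
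and $\tr M$ does not depend on $\hx$. We conclude that

\medskip\noindent
{\em the matrix-valued functions $M(F,\cdot)$ on $S^{N-1}$, for all large $F$, generate a
finite dimensional Lie algebra $\fg$ under the pointwise commutator.}

\medskip
The linear span of the $M(F,\cdot)$ is finite dimensional, hence closed, so it equals the
span of the $P_k$ in \eqref{Pk}. Thus $\fg$ contains all the $P_k$, including $P_0=1$, and
its elements are polynomial in $\hx$.

Evaluation at finitely many points of the sphere realizes $\fg$ as a Lie algebra of real
matrices closed under transposition. Such an algebra is reductive \cite[Chapter I]{Knapp}:
$\fg=\fz\oplus\fs$, where $\fz$ is the centre and $\fs=[\fg,\fg]$ is semisimple. The
generators are symmetric, so the antisymmetric elements of $\fg$ lie in $\fs$. Hence $\fz$
consists of symmetric matrices.

\section{Algebraic classification}
\label{sec:class}

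We first show that every element of $\fg$ has eigenvalues independent of $\hx$.

For $X\in\fs$ this is immediate. Evaluation at $\hx$ is an $N$-dimensional representation
of $\fs$, and there are only finitely many inequivalent ones. The characteristic polynomial
of $X(\hx)$ is continuous and takes finitely many values, so it is constant. It follows that
$\exp X(\hx)$ is a polynomial in $X(\hx)$ with constant coefficients, and so a polynomial in
$\hx$.

To treat the centre, write \eqref{Vdef} as
\begin{equation}
\frac{d(s\cV)}{ds}=Y(s)\,s\cV\ ,\qquad Y(s)=\frac{1-FM}{s}\in\fg\ ,
\end{equation}
and split $Y=Y_\fz+Y_\fs$. The solution is
\begin{equation}
\cV=s^{-1}e^{Z}\,U\ ,\qquad Z=\int_0^sY_\fz\,ds\ ,\qquad
\frac{dU}{ds}=Y_\fs U\ ,\quad U(0)=1\ .
\label{ZU}
\end{equation}
Fix $s$. The matrix $U(\hx)$ represents an $\hx$-independent element of the simply connected
group with Lie algebra $\fs$. That element is a finite product of exponentials, so $U$ and
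$U^{-1}$ are polynomial in $\hx$. The symmetric polynomial matrix $Z$ commutes with $U$,
$U^T$ and $M$. By \eqref{fund},
\begin{equation}
\partial_\xi|n|^2=2\,\hx\cdot\cV^{-1}M\cV\,\xi=2\,\hx\cdot U^{-1}MU\,\xi\ ,
\end{equation}
in which $e^Z$ has cancelled. The gradient of $|n|^2$ on the sphere is thus polynomial, and so
is its Laplacian. Hence $|n|^2$ is a finite sum of spherical harmonics, i.e.\ a polynomial in
$\hx$.

Restrict to a small open set of the sphere on which $Z=\sum_iz_i\pi_i$, with distinct
eigenvalues $z_i$ and nonzero spectral projectors $\pi_i$ that are analytic algebraic
functions of $\hx$. Then
\begin{equation}
|n|^2=s^2\sum_ie^{-2z_i}\,\big|U^{-T}\pi_i\hx\big|^2\ .
\label{nsq}
\end{equation}
We use the classical fact that exponentials of algebraic functions with pairwise nonconstant
differences are linearly independent over the algebraic functions. Indeed, take a shortest
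relation, divide it by one of its terms and differentiate. The result is shorter, hence
trivial, so the exponential of a nonconstant algebraic function would be algebraic. This is
impossible: on a suitable compact algebraic curve the exponent has a pole, where the
exponential has an essential singularity.

Group the terms of \eqref{nsq} whose exponents differ by constants. The left side is
algebraic, so each group with nonconstant exponent sums to zero. All terms are nonnegative,
and therefore
\begin{equation}
\pi_i\hx=0\qquad\hbox{if $z_i$ is not constant}\ .
\label{pix}
\end{equation}
Consequently $n=s\sum_ie^{-z_i}U^{-T}\pi_i\hx$ is algebraic. For any polynomial tangent vector
field $\xi$, the last equation in \eqref{fund} now shows that
\begin{equation}
e^{z_i}\,\pi_i\xi=s\,U^{-1}\pi_iM^{-1}\partial_\xi n
\end{equation}
is algebraic. So $\pi_i\xi=0$ if $z_i$ is not constant. Together with \eqref{pix} this gives
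$\pi_i=0$, a contradiction. All the $z_i$ are therefore constant on the open set. Since the
characteristic polynomial of $Z$ is polynomial in $\hx$, they are constant on the whole sphere.

The centre $\fz\cong\fg/\fs$ is spanned by the projections of the generators $M(F,\cdot)$,
hence by the identity and the $Z(s)$. Any $X\in\fg$ is thus a sum of commuting matrices, each
with constant eigenvalues. The eigenvalues of $X(\hx)$ lie in a finite set, and by continuity
they are constant, as claimed.

The representations of $\fg$ obtained by evaluation at different points therefore have the
same weights. They are completely reducible, because $\fg$ is closed under transposition, and
so they are equivalent. In particular, the pairs $(P_2(\hx),P_l(\hx))$ at different points are
simultaneously conjugate. By \eqref{Pk}, $P_2=B_0$, while $S=P_l$ for odd $l$ and
$S=P_l-P_2^{l/2}$ for even $l$. Hence {\em the Hessian $S$ of the harmonic polynomial $\Psi_l$
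has constant eigenvalues on the unit sphere.}

We now show that this forces $N=2$. Being harmonic and nonzero, $\Psi_l$ takes both signs on
the sphere. Let $e_1$ be a point where it attains its maximum. Its gradient there is
$l\Psi_l(e_1)e_1$, so Euler's identity gives
\begin{equation}
S(e_1)\,e_1=\lambda\,e_1\ ,\qquad \lambda=l(l-1)\Psi_l(e_1)>0\ .
\end{equation}
Complete $e_1$ to an orthonormal basis $e_j$ of eigenvectors of $S(e_1)$, with eigenvalues
$\lambda_j$ and $\lambda_1=\lambda$. In this basis, Euler's identity also gives
\begin{equation}
\partial_jS_{1k}=(l-2)\,\lambda_j\,\delta_{jk}\ ,\qquad
\partial_j^2S_{11}=(l-2)(l-3)\,\lambda_j
\label{euler}
\end{equation}
at $e_1$, where the derivatives are with respect to $n$ and there is no sum on $j$.

Fix $j\ne1$. By homogeneity, the eigenvalues of $S(e_1+te_j)$ are
$\lambda_k(1+t^2)^{(l-2)/2}$. They do not move at first order in $t$, so the block of
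$\partial_jS$ on each eigenspace of $S(e_1)$ vanishes. If $\lambda_j=\lambda$, this
contradicts the first equation in \eqref{euler} with $k=j$. Thus $\lambda$ is a simple
eigenvalue. Second order perturbation theory for it gives
\begin{equation}
\frac{(l-2)(l-3)}2\,\lambda_j+\frac{(l-2)^2\lambda_j^2}{\lambda-\lambda_j}=\frac{l-2}2\,\lambda\ ,
\end{equation}
which factorizes as
\begin{equation}
(\lambda_j+\lambda)\big((l-1)\lambda_j-\lambda\big)=0\ .
\end{equation}
So $S$ has a simple positive eigenvalue, it has no zero eigenvalue, and all its negative
eigenvalues are equal. The same argument applied to $-\Psi_l$ shows that $S$ has a simple
negative eigenvalue, and that all its positive eigenvalues are equal. There is then exactly
one eigenvalue of each sign, and $N=2$. (The weaker condition that only the norm of the
Hessian be constant has many solutions for $N\ge3$ \cite{Fox}.)

Since $N\ge3$, the case \eqref{Psil} is excluded and $\Psi=\frac12n\cdot B_0n$. Rotate the axes
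so that $B_0={\rm diag}(b_1,\dots,b_N)$. Equations \eqref{yn} and \eqref{leg} become
\begin{equation}
n_i=\frac{y_i}{F-b_i}\ ,\qquad \sum_{i=1}^N\frac{y_i^2}{F-b_i}=1\ .
\end{equation}
The first equation in \eqref{traces} reads $f'/f=\sum_i(F-b_i)^{-1}$, and $f/F^N\to1$, so
$f=\prod_i(F-b_i)$. Therefore $H=Q/(f^{1/2}|n|^2)$ is the function \eqref{ell} near infinity,
and by analyticity throughout the region covered by the wall. This completes the proof.

Finally, $|\nabla z|^2=H$ by \eqref{flat}, and \eqref{Feq} gives
\begin{equation}
\left(\frac{dF}{dz}\right)^4=\frac{16}{Q^2}\prod_{i=1}^N(F-b_i)\ ,\qquad
e^{A}\propto f^{\frac1{4(D-2)}}\ .
\end{equation}
Up to a rescaling of $z$, this is the equation that defines the curves of \cite{BS}. The power
four and the polynomial form of $f$ thus follow from consistency alone.

\section{Distributions of M-, D- and NS-branes}

Conversely, every function \eqref{ell} is the lift of a wall in the truncations of \cite{CLP},
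and the single stack is a wall of the $SO(N)$-invariant truncation. The classification is
therefore exact. The unbroken symmetry is determined by the multiplicities of the $b_i$, that
is, by a partition of $N$. Table 1 records the number of possibilities and where their curves
are listed in \cite{BS}.

\begin{center}
\begin{tabular}{l|c|c|c|c}
{\em Branes} & $N$ & {\em Generic genus} & {\em Symmetry types} & {\em Table in \cite{BS}}\\
\hline
M2, NS1, D1 & 8 & 9 & 22 & 1\\
D2 & 7 & 9 & 15 & 4\\
D3 & 6 & 7 & 11 & 2\\
M5, D4 & 5 & 6 & 7 & 3\\
NS5, D5 & 4 & 3 & 5 & 5\\
D6 & 3 & 3 & 3 & 6\\
\hline
\end{tabular}

\medskip
Table 1: All distributions that arise, in the field theory limit, from consistent truncations.
\end{center}

Three consequences are worth recording. First, shift $F$ so that $\sum_ib_i=0$. Then
\eqref{ell} has the expansion
\begin{equation}
H=\frac{Q}{|y|^{N-2}}\left(1-\frac N2\,\frac{\sum_ib_iy_i^2}{|y|^4}+O(|y|^{-4})\right).
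\end{equation}
The charge and the quadrupole therefore determine the whole solution. All odd multipoles
vanish, and a vanishing quadrupole implies the field of a single stack. For D3-branes the
multipoles are proportional to the expectation values of the chiral primary operators
\cite{ST}. So a Coulomb branch vacuum in which the dimension three operator has a nonzero
expectation value is not a domain wall of any consistent truncation, even one that keeps
massive Kaluza--Klein scalars.

Second, adding a constant to \eqref{ell} gives an asymptotically flat solution, as noted in
\cite{BS}. By section \ref{sec:flow}, this solution is not a domain wall unless all the $b_i$
coincide.

Third, consider finitely many separated stacks, for which $H$ is a sum of at least two
positive point sources. Let $b$ be the largest of the $b_i$, with multiplicity $k<N$. The
function \eqref{ell} is analytic outside the $(N-k)$-dimensional disc
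\begin{equation}
y_i=0\quad\hbox{for}\quad b_i=b\ ,\qquad \sum_{b_j<b}\frac{y_j^2}{b-b_j}\le1\ .
\end{equation}
Near an interior point of the disc, $H\sim(F-b)^{1-k/2}$. So $H$ vanishes there if $k=1$ and
diverges if $k\ge3$, and neither is possible for a finite sum of positive point sources. For
$k=2$, $H$ diverges on the boundary of the disc, which is a finite set only if $N=3$. In that
case \eqref{ell} is the potential of two equal point charges. Thus the only configuration of
finitely many separated stacks that is a domain wall consists of two equal stacks of D6-branes.

\section{An example of a distribution of D7-branes}

The restriction $N\ge3$ cannot be removed. For $N=2$, the Hessian of ${\rm Re}\,(n_1+in_2)^k$
has constant eigenvalues on the unit circle for every $k$, and there are domain walls that
realize this exception.

For D7-branes, \eqref{brane} reads $ds^2=\eta_{\mu\nu}dx^\mu dx^\nu+H|dy|^2$, with
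$y=y_1+iy_2$ and $H={\rm Im}\,\tau$, where the axio-dilaton $\tau$ is holomorphic. For an
integer $k\ge2$ and $\zeta=t+i\vt$ with $t$ large, take
\begin{equation}
y=e^{\zeta}+\frac{e^{-(k-1)\zeta}}{k-1}\ ,\qquad
\tau=i\,\frac{1+e^{-k\zeta}}{1-e^{-k\zeta}}\ .
\end{equation}
Since $dy/d\zeta=e^\zeta(1-e^{-k\zeta})$, we find
\begin{equation}
H=\frac{1-e^{-2kt}}{|1-e^{-k\zeta}|^2}\ ,\qquad
H|dy|^2=e^{2t}\left(1-e^{-2kt}\right)(dt^2+d\vt^2)\ .
\end{equation}
The metric is independent of $\vt$. Moreover $(\tau-i)/(\tau+i)=e^{-kt}e^{-ik\vt}$, so $\tau$
depends on $\vt$ only through an $SO(2)\subset SL(2,\R)$ rotation by an angle linear in $\vt$.
The solution therefore fits the Scherk--Schwarz ansatz on the $\vt$-circle \cite{BGR}, and it is
a domain wall of the resulting nine-dimensional theory. For $k=2$ the level sets of $t$ are
confocal ellipses, and locally this is the T7 solution of \cite{BGR}. For $k\ge3$ they are
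hypotrochoids with $k$-fold symmetry, and
\begin{equation}
H=1+2\,{\rm Re}\,y^{-k}+O(|y|^{-2k})
\end{equation}
has no quadrupole although it is not rotationally symmetric.

For $N\ge3$, our proof uses the finiteness of the number of scalars and the absence of
derivatives in \eqref{ansatz}. We make no claim about infinite towers of fields or about
derivative-dependent ans\"atze. Section \ref{sec:flow}, however, needs only a harmonic function
$u$ with compact level sets for which $H/|\nabla u|^2$ is a function of $u$. This is the
condition for the graviton equation to reduce to a radial Schr\"odinger problem. We do not know
whether it alone already implies \eqref{ell}.

\end{document}
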